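\documentclass{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The Cosmological Constant is Probably Zero,\\[4pt] Unless Five Vacua Meet}

\vspace*{0.4in}
{\large\bf Abstract}
\end{center}

Hawking's argument for a vanishing cosmological constant assumes that the universe is seeded by a round four-sphere. We prove that the sphere has the largest semiclassical weight even when the four-form has membrane sources and anti-de Sitter vacua. The proof covers conformally flat thin-wall instantons of any topology, with any number of bubbles, provided the membranes do not bind at isolated points. This proviso cannot be dropped: with five vacua meeting at a point, we construct exact instantons whose action is unbounded below.

\vspace*{0.3in}

PACS number(s): 04.60.-m; 98.80.Qc; 11.27.+d

Keywords: cosmological constant, four-form flux, membranes, gravitational instantons

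\vspace*{0.4in}

The observed vacuum energy lies some 120 orders of magnitude below the Planck density. Baum and Hawking sought the reason in quantum cosmology [1]. If the flux of a four-form field contributes to the cosmological constant $\Lambda$, then $\Lambda$ depends on the state, and one can ask which value is the most probable.

In the no-boundary state [2], a seed instanton with Euclidean action $I$ has the weight
\begin{equation}
P\approx e^{-I}. \label{P}
\end{equation}
For the round $S^4$ one has $I=-3\pi/\Lambda$ in Planck units, so the weight diverges as $\Lambda\to0^+$. Duff objected that the flux enters Hawking's action and the field equations with opposite signs [3]. Duncan and Jensen [4], and later Wu [5], met the objection with a surface term, which Wu identified as the Legendre transform to the flux representation of the wave function. In that representation the action and the field equations both contain
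\begin{equation}
\Lambda=\Lambda_0+4\pi\sum_j q_j^2, \label{flux}
\end{equation}
where $q_j$ are the Lorentzian fluxes. The real Euclidean flux $\kappa$ of [5] corresponds to $q^2=-\kappa^2$.

This settles the action of the sphere, but one must still show that the sphere is the right seed. Without sources for the flux this follows from Bishop's volume theorem [6]. However, the flux can jump across charged membranes [7,8]. A seed then consists of cells $a$ with volumes $V_a$ and constants $\Lambda_a$, separated by membranes with areas $A_{ab}$ and tensions $T_{ab}>0$. Its action in the flux representation is
\begin{equation}
I=-\frac1{16\pi}\int_M R+\frac1{8\pi}\sum_a\Lambda_aV_a+\sum_{a<b}T_{ab}A_{ab}. \label{action}
\end{equation}
A theory that scans $\Lambda$ through zero also has cells with $\Lambda_a<0$, and then Bishop's theorem does not apply.

Recent versions of Hawking's idea are built on such membranes [9,10]. They use $O(4)$ symmetric instantons with one wall, for which Liu, Padilla and Pedro showed that the action exceeds that of the parent de Sitter sphere [10]. Instantons with one triple junction have also been found [11], and Scargill evaluated them with gravity for positive vacuum energies [12]. To my knowledge, no bound on the action has been given for general clusters of bubbles.

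In this letter I obtain the sharp bound, and show where it ceases to hold.

By a \emph{seed} I mean a real solution of the field equations of (\ref{action}) on a closed connected four-manifold $M$, with finitely many cells. Junctions of membranes carry no energy of their own. The one geometric ansatz is conformal flatness: $M$ has charts, related by M\"obius transformations, in which
\begin{equation}
ds^2=w^{-2}dx^2,
\end{equation}
with $w$ positive, continuous and piecewise smooth. Thus each cell has constant curvature, as in [7--12], but the seed need not have any symmetry. The Ricci tensor is
\begin{equation}
R_{\mu\nu}=\frac{2\,\partial_\mu\partial_\nu w}{w}+\left(\frac{\partial^2w}{w}-\frac{3|\partial w|^2}{w^2}\right)\delta_{\mu\nu}. \label{ricci}
\end{equation}
Its trace-free part vanishes in a cell, so there $w$ is a \emph{quadric},
\begin{equation}
w_v=\alpha|x|^2+\beta\cdot x+\gamma,\qquad v=(\alpha,\beta,\gamma).
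\end{equation}
M\"obius transformations act on the six-vectors $v$ as Lorentz transformations of the product
\begin{equation}
\langle v,v'\rangle=2\alpha\gamma'+2\alpha'\gamma-\beta\cdot\beta'
=2\alpha w_{v'}+2\alpha'w_v-\partial w_v\cdot\partial w_{v'}. \label{prod}
\end{equation}
The future cone consists of the nonnegative quadrics. A point $\xi$ corresponds to the null quadric $w_\xi=|x-\xi|^2$, and $\langle v,\xi\rangle=2w_v(\xi)$. The value of a quadric at $x=\infty$, read in the inverted chart, is $\alpha$.

Let $v_a$ be the vector of cell $a$, write $w_a=w_{v_a}$, and put $\tau_{ab}=4\pi T_{ab}$. A membrane with unit normal $n$ must contribute $\tau_{ab}(g_{\mu\nu}+2n_\mu n_\nu)\delta_{ab}$ to the Ricci tensor, where $\delta_{ab}$ is its proper delta function. By (\ref{ricci}), the normal derivative of $w$ then jumps upward by $\tau_{ab}$. The field equations therefore reduce to
\begin{equation}
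\langle v_a,v_a\rangle=\frac{\Lambda_a}3,\qquad
\langle v_a-v_b,v_a-v_b\rangle=-\tau_{ab}^2, \label{alg}
\end{equation}
together with the condition of positive tension,
\begin{equation}
w=\max(w_a,w_b)\quad\mbox{near each smooth point of the membrane } ab. \label{crease}
\end{equation}
Since $\partial w$ is bounded and piecewise smooth, no curvature is concentrated on the junctions, and they impose no further condition. A similar linear description is used for soap bubble clusters in a fixed sphere [13].

Substituting $R=4\Lambda_a+6\sum\tau_{ab}\delta_{ab}$ into (\ref{action}) gives
\begin{equation}
-8\pi I=\int_M\rho,\qquad \rho=\Lambda_a+\sum\tau_{ab}\delta_{ab}. \label{onshell}
\end{equation}
Every membrane contributes positively to $\rho$, so it is not evident that membranes lower the weight.

On the universal cover $\tilde M$ the charts combine into a local diffeomorphism $\tilde M\to S^4$, the developing map, and so quadrics are defined on all of $\tilde M$. A \emph{network} is a continuous $w$ on $\tilde M$, of any sign, which is a quadric on each of a locally finite family of closed cells and obeys (\ref{crease}). A point is a \emph{vertex} of the network if no smooth curve through it lies in all the cells that contain it. A seed is \emph{simple} if its $w$ is a locally finite sum of networks without vertices.

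There are two main kinds of simple seed. The first has no vertices at all. Generically three cells meet on a surface and four on a curve, so a vertex requires five cells.

In the second kind, smooth closed membranes pass through each other without binding, with any number of them through a point. This is the situation in the models of [7,8] when the membranes have no contact interaction. To see that such a seed is simple, note that each lifted membrane lies over one sphere $w_u=0$, with $\langle u,u\rangle=-\tau^2$, and divides $\tilde M$ in two. Assign to it the network which is $0$ on the side of a fixed base cell and $\pm w_u$ on the other side, with the sign fixed by (\ref{crease}). The sum of these networks has the same jumps as $w$, so it differs from $w$ by one quadric. Crossings already occur for a single four-form. By (\ref{flux}) and (\ref{alg}), two bubbles of charge $e$ have $\langle u,u'\rangle=4\pi e^2/3$ if they overlap, and their walls then intersect when $e^2<12\pi T^2$.

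The results are as follows.

\medskip
\noindent{\bf (A)} \emph{Every simple seed of total volume $V$ satisfies}
\begin{equation}
-I\le\sqrt{\frac{3V}{8}},\qquad\qquad
-I\le\frac{3\pi}{\Lambda_a}\quad\mbox{\emph{for each cell with }}\Lambda_a>0. \label{main}
\end{equation}
\emph{Equality in either bound holds only for the round $S^4$ without membranes. If $\pi_1(M)$ has finite order $k$, the right-hand sides can be divided by $\sqrt k$ and $k$ respectively. If $\pi_1(M)$ is infinite, then $I\ge0$ and no cell has $\Lambda_a>0$.}

\medskip
\noindent{\bf (B)} \emph{Let $0<\epsilon\le1/100$. If a simple seed has $-I\ge(1-\epsilon)\sqrt{3V/8}$, then a fraction at least $1-2\sqrt\epsilon$ of its volume is filled by cells with}
\begin{equation}
(1-5\sqrt\epsilon)\,\Lambda_V\le\Lambda_a\le\Lambda_V,\qquad \Lambda_V=\sqrt{24\pi^2/V}. \label{conc}
\end{equation}

\noindent{\bf (C)} \emph{For an open set of vacuum energies and positive tensions, there are seeds in which at most five cells meet at any point, and whose action is unbounded below at fixed couplings. They violate both bounds in (\ref{main}).}
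\medskip

The proof starts from an identity. Take any six-vector $y$, with leading coefficient $\alpha_y$. The ratio $f_y=w_y/w$ is a scalar on $\tilde M$. The Laplacian of the seed is $\Delta=w^2\partial^2-2w\,\partial w\cdot\partial$. Using (\ref{prod}), one finds in any chart, wherever $f_y>0$,
\begin{align*}
\Delta\ln w&=8\alpha_aw-3|\partial w|^2+\sum\tau_{ab}\delta_{ab}=\rho-4\alpha_aw,\\
\Delta\ln w_y&=\frac{8\alpha_yw-2\,\partial w\cdot\partial w_y}{f_y}-\frac{|\partial w_y|^2}{f_y^2}
=\frac{2\langle v_a,y\rangle}{f_y}+\frac{\langle y,y\rangle}{f_y^2}-4\alpha_aw .
\end{align*}
The difference is
\begin{equation}
\rho=-\Delta\ln f_y+\frac{2\langle v_a,y\rangle}{f_y}+\frac{\langle y,y\rangle}{f_y^2}. \label{id}
\end{equation}
All the membrane terms are now inside a total derivative.

The next step turns the local condition (\ref{crease}) into a global one. A \emph{round ball} is an open set $B\subset\tilde M$ which develops diffeomorphically onto a round ball of $S^4$. I claim that in a simple seed
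\begin{equation}
w\ge w_a\quad\mbox{throughout $B$, for every cell $a$ that meets $B$.} \label{convex}
\end{equation}

The claim is additive, so it is enough to prove it for one network without vertices. By continuity it is enough to check it at a point $p$ interior to a cell. Shrink $B$ slightly, keeping $p$ and part of cell $a$ inside, so that only finitely many cells meet its closure. Choose coordinates with $p=\infty$ and $B=\{|x|>1\}$. The claim now says that the cell at infinity has the largest coefficient $\alpha$ among the cells that meet $B$.

Suppose that it does not. The cells with the largest $\alpha$ then occupy a bounded part of $B$. Let $z$ be a point of these cells farthest from the origin, and call its cell $0$. Since $z$ is not a vertex, some curve through $z$ lies in cell $0$ and in every other cell $b$ containing $z$. Let $t$ be its unit tangent at $z$. Along the curve $|x|$ is maximal at $z$, so $t\cdot z=0$. Also $w_b=w_0$ along the curve, so $t\cdot\partial(w_b-w_0)$ vanishes at $z$. Hence
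\begin{equation}
t\cdot\partial(w_b-w_0)=2(\alpha_b-\alpha_0)\,t\cdot(x-z)\le0
\quad\mbox{wherever } t\cdot(x-z)\ge0. \label{mono}
\end{equation}
Choose the sign of $t$ so that interior points of cell $0$ with $t\cdot(x-z)>0$ accumulate at $z$. From such a point draw a segment of small fixed length $\ell$ in the direction $t$. For a generic starting point, the segment can meet membranes only transversally and at smooth points. By (\ref{crease}), it can pass from cell $0$ into cell $b$ only where $w_b-w_0$ is increasing, and (\ref{mono}) forbids this. The segment therefore stays in cell $0$. In the limit, $z+\ell t$ belongs to cell $0$. But $|z+\ell t|^2=|z|^2+\ell^2$, which contradicts the choice of $z$. This proves (\ref{convex}).

Now let $\pi_1(M)$ be finite. The developing map is then a covering of $S^4$, so $\tilde M=S^4$ conformally [14]. Passing to $\tilde M$ multiplies $I$ and $V$ by $k$, so we may take $M=\tilde M$. Any two points lie in a round ball, and (\ref{convex}) gives $w=\max_aw_a$ everywhere.

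Consider the function $\max_a\langle v_a,y\rangle$. It is homogeneous in $y$, and it is positive on the future null cone because $w>0$. On the future hyperboloid $\langle y,y\rangle=1$ it therefore tends to $+\infty$ at infinity, and attains a minimum $m$. Fix $y$ at this minimum. Some convex combination of the maximizing vectors $v_a$ has no component tangent to the hyperboloid, since otherwise a small displacement of $y$ would lower all their products with it. This combination equals $my$, and so $w\ge mw_y$. With $f=f_y$ and $c_a=\langle v_a,y\rangle$ we obtain
\begin{equation}
c_af\le mf\le1. \label{cf}
\end{equation}

The metric $w_y^{-2}dx^2$ is that of a unit sphere. Its volume element $d\Omega$ has total $8\pi^2/3$, and the volume element of the seed is $f^4d\Omega$. Integrating (\ref{id}) gives an exact formula for the action of the cluster, and (\ref{cf}) bounds it:
\begin{equation}
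-8\pi I=\int(f^2+2c_af^3)\,d\Omega\le3\int f^2d\Omega. \label{exact}
\end{equation}
By the Schwarz inequality the right-hand side is at most $3(8\pi^2V/3)^{1/2}$. This is the first bound in (\ref{main}).

If $\Lambda_a>0$, then $v_a$ is future timelike, and the reversed Schwarz inequality gives $m\ge c_a\ge(\Lambda_a/3)^{1/2}$. Since $f\le1/m$, it follows that
\begin{equation}
-I\le\frac{\pi}{m^2}\le\frac{3\pi}{\Lambda_a},
\end{equation}
which is the second bound. Equality in either bound requires $f$ to be constant. Then $w$ is a single quadric, and the seed is the round sphere.

Next let $\pi_1(M)$ be infinite. Suppose first that $\tilde M$ is conformally Euclidean space. The deck transformations are similarities without fixed points, hence Euclidean isometries, and $w$ is periodic and bounded. By (\ref{convex}) every cell has $\alpha_a\le0$, and so $\Lambda_a\le0$ by (\ref{prod}). Taking $w_y=1$ in (\ref{id}) gives $\int_M\rho=\int_M4\alpha_aw\le0$, as required.

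For the remaining case I use a theorem of Kulkarni and Pinkall [15]. Call a boundary point of the image of a round ball \emph{ideal} if the inverse of the developing map does not extend from the ball to a neighbourhood of that point. Their theorem states the following. If $\tilde M$ is conformally neither $S^4$ nor Euclidean space, then every point $p$ lies in a round ball $B$, and within the hyperbolic convex hull of the ideal points of $B$. In coordinates where $B$ is the unit ball and $p=0$, this means that there are finitely many ideal points $\xi_i$ with
\begin{equation}
|\xi_i|=1,\qquad \sum_i\lambda_i\xi_i=0,\qquad\sum_i\lambda_i=1,\qquad\lambda_i>0. \label{hull}
\end{equation}

Every cell $a$ that meets $B$ has $w_a(\xi_i)\le0$. Otherwise (\ref{convex}) would bound $w$ away from zero in $B$ near $\xi_i$. The inverse of the developing map would then be Lipschitz there, and would have a limit at $\xi_i$ because $\tilde M$ is complete. As the developing map is a local diffeomorphism, the inverse would extend past $\xi_i$. A cell with $\Lambda_a>0$ has an everywhere positive quadric, so there is no such cell. Moreover, (\ref{id}) with the null vectors $\xi_i$ gives
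\begin{equation}
-\Delta h\ge\rho\quad\mbox{in } B,\qquad h=\sum_i\lambda_i\ln f_{\xi_i}. \label{super}
\end{equation}

These local inequalities can be joined by means of the canonical metric of [15]. For a round ball $B'$, let $w_{B'}$ be the quadric that gives it the complete metric of curvature $-1$. Let $F(x)$ be the supremum of $2w_{B'}(x)/w(x)$ over all round balls containing $x$. This function is positive, lower semicontinuous, and invariant under deck transformations. I claim that
\begin{equation}
\ln F\le h\quad\mbox{in $B$, with equality at $p$.} \label{barrier}
\end{equation}

Indeed, let $x\in B\cap B'$. The images of the two balls have connected intersection, so the two inverse maps agree on it. Hence the image of $B'$ contains no $\xi_i$. Invert in the unit sphere about $x$. The complement of the image of $B'$ becomes a ball of radius $r=1/(2w_{B'}(x))$, which contains the inverted points $\xi_i'$. Their variance is at most $r^2$, so
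\begin{equation}
r^2\ge\frac12\sum_{i,j}\lambda_i\lambda_j|\xi_i'-\xi_j'|^2
=\sum_{i,j}\frac{\lambda_i\lambda_j(1-\xi_i\cdot\xi_j)}{|x-\xi_i|^2|x-\xi_j|^2}
\ge\prod_i|x-\xi_i|^{-4\lambda_i}.
\end{equation}
The last step is the inequality of the arithmetic and geometric means: by (\ref{hull}), the numerators are nonnegative and their sum over $j$ is $\lambda_i$. This proves the inequality in (\ref{barrier}). Equality at $p$ is attained by $B'=B$, for which $2w_B=1-|x|^2$.

Let $\bar\rho$ be the mean of $\rho$ on $M$, and solve $-\Delta\psi=\rho-\bar\rho$. The solution is continuous, since the source is a bounded function plus bounded surface densities. Choose $p$ at a minimum of $\ln F-\psi$. By (\ref{barrier}), $h-\psi$ has a minimum at $p$. By (\ref{super}), $-\Delta(h-\psi)\ge\bar\rho$ near $p$. The strong minimum principle then excludes $\bar\rho>0$. Thus $I\ge0$, and (A) is proved.

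Under the hypothesis of (B), statement (A) forces $k=1$. Also $m>0$, since for $m\le0$ formula (\ref{exact}) gives at most one third of $\sqrt{3V/8}$. Put $\phi=mf\le1$ and $s_a=c_a/m\le1$. Let a bar now denote the average over the unit sphere, and let $\nu^4=\overline{\phi^4}$. The hypothesis reads
\[
\overline{\phi^2+2s_a\phi^3}\ge3(1-\epsilon)\nu^2.
\]
H\"older's inequality gives $\overline{\phi^2}\le\nu^2$ and $\overline{\phi^3}\le\nu^3$, so
\begin{equation}
\overline{(1-s_a)\phi^3}+\nu^2(1-\nu)\le\tfrac32\epsilon\nu^2 .
\end{equation}
Both terms on the left are nonnegative. Hence $\nu\ge1-3\epsilon/2$, and the mean of $1-s_a$ over the volume of the seed is at most $3\epsilon/(2\nu^2)\le2\epsilon$. The cells with $s_a\ge1-\sqrt\epsilon$ therefore fill a fraction at least $1-2\sqrt\epsilon$ of the volume.

Consider one of these cells. In terms of the unit five-vector $\theta$ on the sphere, there is a constant vector $d$ with
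\[
\frac{w_a}{mw_y}=s_a+d\cdot\theta,\qquad \Lambda_a=3m^2(s_a^2-|d|^2).
\]
Put $\sigma=s_a+|d|/2$. Since $w\ge w_a$ everywhere, we have $\phi\le1/\sigma$ on a cap of angular radius $\pi/3$, which covers $5/32$ of the sphere. So $\frac5{32}(1-\sigma^{-4})\le1-\nu^4\le6\epsilon$. For $\epsilon\le1/100$ this implies $\sigma\le1+13\epsilon$, and hence $|d|\le2\sqrt\epsilon+26\epsilon\le4.6\sqrt\epsilon$. It follows that
\[
1-4.2\sqrt\epsilon\le\frac{\Lambda_a}{3m^2}\le1.
\]
Finally $V=8\pi^2\nu^4/(3m^4)$, so $3m^2=\nu^2\Lambda_V$ with $1-3\epsilon\le\nu^2\le1$. This gives (\ref{conc}) and proves (B).

Statement (A) says that $\exp(3\pi/\Lambda)$ is the exact maximum of the weight over all simple seeds containing a vacuum with a given $\Lambda>0$. Equivalently, every simple cluster of bubbles in de Sitter space has positive bounce action. If the flux is quantized and there is a least positive $\Lambda$, its sphere has the greatest weight among all simple seeds with a de Sitter region.

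One may ask why a bound in terms of the volume is needed as well. The reason is that membranes give the weight divergences which have nothing to do with $\Lambda=0$. Join two hyperbolic balls with $\Lambda=-3/l^2$ and geodesic radius $l\chi$ along a membrane, as in brane-world creation [16]. Then $T=\coth\chi/(2\pi l)$, and (\ref{onshell}) gives $-I=\pi l^2(\cosh\chi-1)$. This diverges as $T\to1/(2\pi l)$ at fixed negative $\Lambda$, although only like $V^{1/3}$. Statement (B) shows that no competitor of this kind can win when simple seeds of the same volume are compared. Any seed that comes close to the sphere is mostly filled with $\Lambda\approx\Lambda_V$, which tends to zero from above as $V\to\infty$. The two-sided peak proposed in [5] uses a negative definite metric, and is outside the class of real seeds considered here.

It remains to prove (C). Let $n_1,\dots,n_5$ be unit vectors pointing to the corners of a regular simplex in four dimensions. Then $n_i\cdot n_j=-1/4$ for $i\ne j$, and $\max_in_i\cdot x\ge|x|/4$ because the inradius is $1/4$. For $0<H<1/8$ define
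\begin{equation}
w_0=1+\tfrac14H^2|x|^2,\qquad w_i=16\,n_i\cdot x-|x|^2-1,
\end{equation}
and take $w=\max(w_0,w_1,\dots,w_5)$ on the shell $1\le|x|\le2/H$. Condition (\ref{crease}) holds by construction. By (\ref{alg}), this is an exact solution with one de Sitter vacuum, $\Lambda=3H^2$, and five anti-de Sitter vacua, where
\begin{equation}
\Lambda_i=-756,\qquad\tau_{0i}^2=248-2H^2,\qquad\tau_{ij}^2=640. \label{data}
\end{equation}
The five $w_i$ coincide only at the origin, so at most five cells meet at any point of the shell.

On the inner boundary $\max_iw_i\ge2>w_0$, so only anti-de Sitter cells touch it. Inversion in this boundary preserves each of their quadrics. For $|x|\ge16$ all five $w_i$ are negative, so the outer boundary lies in the de Sitter cell, where it is an equator. The solution can therefore be continued by reflection in either boundary, with no new membrane. Gluing $2N$ shells in a cycle gives a seed on $S^1\times S^3$, made of $N$ spheres joined by $N$ necks. Cutting at an equator and attaching two hemispheres gives a similar seed on $S^4$.

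Since $w\ge w_0\ge1$, the anti-de Sitter part of a shell has volume at most $V_0=16^4\pi^2/2$, the Euclidean volume of $|x|\le16$. The de Sitter part has volume at least $4\pi^2/(3H^4)-V_0$. Dropping the positive membrane terms in (\ref{onshell}), one finds for the cycle
\begin{equation}
-I\ge N\left(\frac{3\pi}\Lambda-\frac{757\,V_0}{4\pi}\right),\qquad V\le\frac{24\pi^2N}{\Lambda^2}.
\end{equation}
For small $\Lambda$ the bracket is positive. Then $-I$ grows linearly with $N$, and both bounds in (\ref{main}) fail.

The data (\ref{data}) arise from (\ref{flux}) with five four-forms of unit charge $e$. The de Sitter vacuum has all fluxes equal to $q$, and vacuum $i$ has its $i$th flux lowered to $q-e$. One needs $4\pi e(2q-e)=756+3H^2$ and $\Lambda_0=3H^2-20\pi q^2$. The wall $0i$ is an elementary membrane. The wall $ij$ carries the charges of a membrane of one kind and an antimembrane of another, and it is bound because $\tau_{ij}<2\tau_{0i}$. Multiplying all lengths by a large $L$ puts every curvature and tension far below the Planck scale, and multiplies $I$ by $L^2$.

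The solution requires no exact relation among the couplings. The six vectors $v_a$ form a basis, and by (\ref{alg}) their Gram matrix is equivalent to the six vacuum energies and the fifteen tensions. Any small change in these numbers is realized by a small change in the vectors. One then replaces the inner boundary by the fixed sphere of the Lorentz reflection that fixes $v_1,\dots,v_5$, and the outer boundary by a nearby equator of $w_0$. The inequalities needed for the gluing and for the sign of the action are strict, so they persist. This proves (C).

Chains of spheres with unbounded action are known for axion and Yang--Mills matter [17,18]. Here the necks are supported only by the four-forms and their own membranes, with a real metric and positive tensions. For the known chains it has been argued that a suitable contour for the lapse prevents the long ones from dominating [18]. Whether this happens for the present ones is open.

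All these statements compare individual real saddles through the leading weight (\ref{P}), as in [1,4,5]. They do not address the contour of the path integral, the fluctuation determinants, the sum over saddles, or seeds with Weyl curvature. At this level, Hawking's conclusion survives anti-de Sitter vacua, arbitrary topology and any number of membranes, as long as the seed is simple. Where five vacua can bind at a point, the action alone no longer selects his sphere.

\vspace*{0.3in}
\noindent{\bf References:}
\vspace*{0.1in}

1. E. Baum, {\it Phys. Lett.} {\bf B133}, 185 (1983); S.W. Hawking, {\it Phys. Lett.} {\bf B134}, 403 (1984).

2. J.B. Hartle and S.W. Hawking, {\it Phys. Rev.} {\bf D28}, 2960 (1983).

3. M.J. Duff, {\it Phys. Lett.} {\bf B226}, 36 (1989).

4. M.J. Duncan and L.G. Jensen, {\it Nucl. Phys.} {\bf B336}, 100 (1990).

5. Z.C. Wu, {\it Phys. Lett.} {\bf B659}, 891 (2008), arXiv:0709.3314.

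6. G.W. Gibbons and J.B. Hartle, {\it Phys. Rev.} {\bf D42}, 2458 (1990).

7. J.D. Brown and C. Teitelboim, {\it Nucl. Phys.} {\bf B297}, 787 (1988).

8. R. Bousso and J. Polchinski, {\it JHEP} {\bf 06}, 006 (2000).

9. N. Kaloper and A. Westphal, arXiv:2204.13124.

10. Y. Liu, A. Padilla and F.G. Pedro, {\it JHEP} {\bf 10}, 014 (2023), arXiv:2303.17723.

11. V. Balasubramanian, B. Czech, K. Larjo and T.S. Levi, arXiv:1012.2065; B. Czech, arXiv:1112.1638.

12. J.H.C. Scargill, arXiv:1705.09010.

13. E. Milman and J. Neeman, arXiv:2205.09102.

14. N.H. Kuiper, {\it Ann. Math.} {\bf 50}, 916 (1949).

15. R.S. Kulkarni and U. Pinkall, {\it Math. Z.} {\bf 216}, 89 (1994).

16. J. Garriga and M. Sasaki, {\it Phys. Rev.} {\bf D62}, 043523 (2000).

17. J.J. Halliwell and R.C. Myers, {\it Phys. Rev.} {\bf D40}, 4011 (1989).

18. A. Blommaert, J. Kudler-Flam, V. Narovlansky and E.Y. Urbach, arXiv:2609.29859.

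\end{document}
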